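# The blow-up time past a singular extremal solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long the solution of $u_t=\Delta u+\lambda g(x)f(u)$, with $f$ convex, survives when $\lambda$ slightly exceeds the critical value $\lambda^*$ for the existence of steady states. The equation describes thermal explosion and the pull-in of electrostatic membranes. When the extremal steady state is regular, this time is known to have order $(\lambda-\lambda^*)^{-1/2}$. We treat the singular case, which Ghoussoub and Guo posed as a problem. In any smooth bounded domain and any dimension, we show that the time is logarithmic in $\lambda-\lambda^*$ if and only if the linearisation at the extremal solution has a positive principal eigenvalue. Under an improved Hardy inequality, we obtain its exact asymptotics, as an integral along the stable branch. In the ball, this gives the time up to a bounded error in terms of Bessel functions. We also show that every power law between the logarithm and the square root occurs.

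*2020 Mathematics Subject Classification.* 35B44, 35K58 (primary), 35B32, 35J61 (secondary).

*Keywords and phrases.* Blow-up time, quenching time, Gelfand problem, MEMS, singular extremal solution, fold bifurcation, Hardy inequality.

## 1 Introduction

This article concerns the equation $u_t=\Delta u+\lambda g(x)f(u)$ just beyond the parameter value $\lambda^*$ at which its stable steady states disappear. The two basic examples are the Gelfand equation of combustion theory, with $f(u)=e^u$, and the equation of micro-electromechanical systems (MEMS), with $f(u)=(1-u)^{-2}$. For $\lambda=\lambda^*+\varepsilon$ with $\varepsilon>0$, the solution starting from zero ceases to exist at a finite time $T(\lambda)$ [2, 11, 16]. The question is how this time diverges as $\varepsilon\to0$.

The stable branch ends at the so-called extremal solution $u^*$. If $u^*$ is regular, the end point is a fold [5], and $T(\lambda)$ has order $\varepsilon^{-1/2}$. This was shown by Lacey [16] for thermal explosion, and by Ghoussoub and Guo [11] for MEMS.

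In high dimension, $u^*$ can be singular [3, 13]. There is then no fold, and the method of [11, 16], which uses a bounded function in the kernel of the linearisation at $u^*$, does not apply. Ghoussoub and Guo ask for estimates in this case [11, Section 1]. The general bound they record for MEMS, when $\inf g>0$, is $T(\lambda)=O(\varepsilon^{-2})$. The closest earlier work is that of Kavallaris, Lacey, Nikolopoulos and Tzanetis [14]. It is restricted to radial solutions, and gives comparison estimates together with a formal asymptotic analysis for $f(u)=e^u$. We claim no priority for the formal prediction of the leading term in the ball. A related line of work treats the approach to $u^*$ at $\lambda=\lambda^*$ in the ball, by matching inner and outer expansions [9, 10, 15].

Our first result, Theorem 2.1, requires no symmetry and no information on the singularities of $u^*$. It characterises the cases in which $T(\lambda)$ has order $|\log\varepsilon|$, and it improves the general bound from $\varepsilon^{-2}$ to $\varepsilon^{-1/2}$. Theorem 2.2 gives the exact asymptotics of $T(\lambda)$ when $u^*$ is singular and satisfies an improved Hardy inequality. The formula involves only the principal eigenvalues along the stable branch.

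Section 2 states and discusses the results, and Section 3 outlines the proofs. Section 4 compares the solution with a single steady state. Section 5 combines these comparisons along the branch. Section 6 evaluates the resulting formula in examples. Appendix A lists the heat semigroup estimates that we use.

## 2 Results

### 2.1 Set-up

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain, and let $g\geq0$, $g\not\equiv0$, be Hölder continuous on $\overline\Omega$. We consider
$$
u_t=\Delta u+\lambda g f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=0. \tag{2.1}
$$
Here $f\in C^2([0,b))$ with $0<b\leq\infty$. We assume that $f,f'>0$, that $f''\geq0$, that $f(u)\to\infty$ as $u\to b$, and that
$$
uf'(u)\geq(1+c_0)f(u)-C_0,\qquad uf''(u)\geq c_0f'(u)-C_0 \tag{2.2}
$$
for some $c_0,C_0>0$. This includes $e^u$, $(1+u)^p$ with $p>1$, and $(1-u)^{-p}$ with $p>0$. We write $T=T(\lambda)$ for the maximal existence time, and call it the blow-up time also when $b<\infty$.

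The following facts are classical [2, 5, 11]. There is a $\lambda^*\in(0,\infty)$ such that the Dirichlet problem $-\Delta u_s=s\,gf(u_s)$ has a minimal classical solution for $0\leq s<\lambda^*$, and no classical solution for $s>\lambda^*$. The map $s\mapsto u_s$ is increasing and $C^1$. The operator
$$
L_s=-\Delta-V_s,\qquad V_s=s\,gf'(u_s),
$$
has a principal Dirichlet eigenvalue $\mu(s)>0$, which decreases with $s$.

We denote by $u^*$, $V_*$ and $\mu_*\geq0$ the monotone limits of $u_s$, $V_s$ and $\mu(s)$ as $s\uparrow\lambda^*$. The extremal solution $u^*$ is *singular* if $\sup u^*=b$. By the implicit function theorem, this is always the case when $\mu_*>0$.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(\Omega)$. For $\xi\in H^1_0(\Omega)$, put
$$
Q_W(\xi)=\int_\Omega\bigl(|\nabla\xi|^2-W\xi^2\bigr),\qquad Q_s=Q_{V_s},\qquad Q_*=Q_{V_*}.
$$
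Then $Q_s\downarrow Q_*\geq0$, and $\mu_*=\inf_{\|\xi\|=1}Q_*(\xi)$ is the eigenvalue studied in [3, 4]. Throughout, $\varepsilon=\lambda-\lambda^*>0$.

### 2.2 Main results

**Theorem 2.1.** *With the convention $1/0=\infty$, one has*
$$
\frac1{\mu_*}\leq\liminf_{\varepsilon\to0}\frac{T(\lambda)}{|\log\varepsilon|}\leq\limsup_{\varepsilon\to0}\frac{T(\lambda)}{|\log\varepsilon|}\leq\frac{N+6}{4\mu_*}. \tag{2.3}
$$
*If moreover $\inf g>0$ and $\inf f''>0$, then $T(\lambda)=O(\varepsilon^{-1/2})$, whether or not $u^*$ is singular.*

For the exact asymptotics, we assume that there are $q>2$ and $C$ such that
$$
\|\xi\|_{L^q}^2\leq C\bigl(Q_*(\xi)+\|\xi\|^2\bigr)\qquad\text{for all }\xi\in H^1_0(\Omega). \tag{H}
$$

**Theorem 2.2.** *Assume that $u^*$ is singular and that (H) holds. Define*
$$
I(\lambda)=\int_0^{\lambda^*}\frac{ds}{(\lambda-s)\,\mu(s)}.
$$
*Then $T(\lambda)=(1+o(1))\,I(\lambda)$ as $\varepsilon\to0$. If $\mu_*>0$, one has more precisely*
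$$
T(\lambda)=I(\lambda)+O(1), \tag{2.4}
$$
*and in particular $T(\lambda)/|\log\varepsilon|\to1/\mu_*$.*

The integral can be evaluated when $\Omega$ is the unit ball, $N\geq3$ and $g=|x|^\alpha$ with $\alpha\geq0$. Define $\beta$ and $\kappa$ as follows.

| $f(u)$ | $\beta$ | $\kappa$ | singular steady state |
|---|---|---|---|
| $e^u$ | $(2+\alpha)(N-2)$ | $\frac{N-2}2$ | $-(2+\alpha)\log\lvert x\rvert$ |
| $(1-u)^{-2}$ | $\frac29(2+\alpha)(3N+\alpha-4)$ | $\frac{N-2}2+\frac{2+\alpha}3$ | $1-\lvert x\rvert^{(2+\alpha)/3}$ |

If $\beta\leq(N-2)^2/4$, then $u^*$ is the function in the last column, $\lambda^*f'(0)=\beta$, and $V_*=\beta/|x|^2$. See [3, 13] and Lemma 6.1 for the first row, and [11, Theorem B] for the second. For $\alpha=0$, the condition reads $N\geq10$ and $N\geq8$, respectively.

**Proposition 2.3.** *In these two cases, assume that $\beta\leq(N-2)^2/4$. Let $\nu=\sqrt{(N-2)^2/4-\beta}$, and let $j$ be the first positive zero of the Bessel function $J_\nu$. Then*
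$$
T(\lambda)=\begin{cases}\dfrac{|\log\varepsilon|}{j^2}+O(1)&\text{if }\nu>0,\\[3mm] \dfrac{|\log\varepsilon|}{j^2}-\dfrac{2\kappa}{j^4J_1(j)^2}\,\log|\log\varepsilon|+O(1)&\text{if }\nu=0.\end{cases}
$$

The second line applies, for instance, to the Gelfand equation with $g=1$ in dimension $10$, where $\kappa=4$. A singular extremal solution does not, however, always produce a logarithm.

**Proposition 2.4.** *Let $\Omega$ be the unit ball of $\mathbb R^{11}$ and $f(u)=e^u$. For every $\theta\in(0,\frac12)$, there is a weight $g$ such that $u^*$ is singular and $T(\lambda)\asymp\varepsilon^{-\theta}$.*

**Remark 2.5.** All these statements remain true for initial data $0\leq u(0)\leq u_{s_0}$, with $s_0<\lambda^*$ fixed. Indeed, by comparison and Corollary 4.2, the blow-up time changes by $O(1)$.

### 2.3 Discussion

Theorem 2.2 can be read as saying that the solution slides along the stable branch, $u(t)\approx u_{s(t)}$, with
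$$
\dot s=\mu(s)(\lambda-s),
$$
and blows up when it reaches the end. This differs from a fold. For the normal form $\dot a=\varepsilon+a^2$, one has $\mu(s)=2\sqrt{\lambda^*-s}$. Hence $I\sim\pi/(2\sqrt\varepsilon)$, which is half of the passage time. The other half is spent beyond the fold, and it is missing here because a classical solution cannot lie above a singular one.

Condition (H) is of the type used by Dávila and Dupaigne [7] for linear equations with singular potentials. Brezis and Vázquez [3] proved that for $N\geq3$, $x_0\in\Omega$ and $q<2N/(N-2)$,
$$
\|\xi\|_{L^q}^2\leq C\int_\Omega\Bigl(|\nabla\xi|^2-\frac{(N-2)^2}{4|x-x_0|^2}\,\xi^2\Bigr).
$$
By a partition of unity, (H) therefore holds whenever $V_*\leq C+\sum_i(N-2)^2/(4|x-x_i|^2)$ for finitely many distinct points $x_i\in\Omega$. This covers the ball, including the borderline case $\nu=0$.

It also covers the Gelfand equation in small deformations of the ball when $N\geq11$. There, $u^*+2\log|x-x_0|$ and $\lambda^*-2(N-2)$ are uniformly small for a suitable $x_0$ [8]. Thus $\mu_*>0$, and (2.4) holds.

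We do not know whether (H) holds for every extremal solution. Without it, we prove only Theorem 2.1.

## 3 Structure of the proofs

We regard the steady states $u_s$ as sections that the increasing solution $u(t)$ crosses one after the other. All estimates are uniform in $s<\lambda^*$, so we never need an expansion near the singular set.

- Section 4 treats one section. Convexity bounds $u$ from below by the solution of a linear equation. A multiple of $u_s$ bounds it from above, up to a time $\sigma(s)$. Together with the concave change of unknown of [2], this proves Theorem 2.1. Under (H), Nash's method [17] gives a uniform version of intrinsic ultracontractivity [6, 7]. It follows that $u$ crosses $u_s$ in bounded time, at a speed of order $\lambda-s$.

- Section 5 proves Theorem 2.2. When $\mu_*>0$, we show that the speed decays at the rate given by the current principal eigenvalue, up to an integrable error. When $\mu_*=0$, we derive the equation for $s(t)$ by projecting on the limiting ground state.

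- Section 6 computes $I(\lambda)$ for radial problems, and proves Propositions 2.3 and 2.4.

## 4 Analysis of one crossing

We assume $0<\varepsilon\leq1$ and $0<s<\lambda^*$, and write
$$
\eta=\lambda-s,\qquad \delta(x)=\operatorname{dist}(x,\partial\Omega).
$$
Positive constants $c$ and $C$ never depend on $\lambda$, $s$ or $t$. The positive $L^2$-normalised principal eigenfunction of $L_s$ is denoted $\varphi_s$.

By (2.2),
$$
L_su_s=sg\bigl[f(u_s)-u_sf'(u_s)\bigr]\leq sg\bigl[C_0-c_0f(u_s)\bigr]. \tag{4.1}
$$
Testing with $u_s$ gives $0\leq Q_s(u_s)\leq C\|u_s\|-c_0\|\nabla u_s\|^2$, so that
$$
Q_s(u_s)\leq\|\nabla u_s\|^2\leq C. \tag{4.2}
$$

The velocity $v=u_t$ solves the Dirichlet problem
$$
v_t=\Delta v+W(t)v,\qquad W(t)=\lambda gf'(u(t)),\qquad v(0)=\lambda f(0)g.
$$
It is continuous in $L^2$ up to $t=0$, and it is classical and positive for $t>0$. In particular, $u$ and $W$ are nondecreasing in time.

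### 4.1 Linearised equation

By convexity, $z=u-u_s$ satisfies
$$
z_t+L_sz=\eta\,gf(u)+sg\bigl[f(u)-f(u_s)-f'(u_s)z\bigr]\geq\eta f(0)g. \tag{4.3}
$$
Hence, for $t+\tau<T$,
$$
z(t+\tau)\geq e^{-\tau L_s}z(t)+\eta f(0)\int_0^\tau e^{-\tau'L_s}g\,d\tau'. \tag{4.4}
$$

**Lemma 4.1.** *For $1\leq t<T$, one has*
$$
u(t)-u_s\geq\Bigl[c\eta-\frac{C}{\mu(s)}\bigl(1+\|V_s\|_\infty\bigr)^{(N+2)/4}e^{-\mu(s)t}\Bigr]\delta.
$$

*Proof.* Let $h=f(0)L_s^{-1}g$. Then $\|h\|\leq C/\mu(s)$, and $h\geq c\delta$ by (A.3). Inequality (4.4), started at time $0$, reads
$$
z(t)\geq\eta h-e^{-tL_s}(u_s+\eta h).
$$
Take $\tau=(1+\|V_s\|_\infty)^{-1}$. The operator $e^{-(t-\tau)L_s}$ has norm at most $Ce^{-\mu(s)t}$ on $L^2$. On nonnegative functions, $e^{-\tau L_s}\leq e\cdot e^{\tau\Delta}$. We conclude by (A.2) and (4.2). ∎

**Corollary 4.2.** *For each $s_0\in(0,\lambda^*)$ there are $t(s_0),c(s_0)>0$, independent of $\lambda$, such that*
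$$
u(t)\geq u_{s_0}\quad\text{for }t(s_0)\leq t<T,\qquad \langle v(t),\delta\rangle\geq c(s_0)e^{-\mu(s_0)t}\quad\text{for }0\leq t<T.
$$

*Proof.* The first claim follows from Lemma 4.1, since $\lambda-s_0\geq\lambda^*-s_0$. For the second, we have
$$
\frac d{dt}\langle v,\varphi_{s_0}\rangle=-\mu(s_0)\langle v,\varphi_{s_0}\rangle+\langle(W-V_{s_0})v,\varphi_{s_0}\rangle.
$$
The function $W-V_{s_0}$ is at least $-\|V_{s_0}\|_\infty$, and it is nonnegative after time $t(s_0)$. It remains to integrate and to use $\varphi_{s_0}\leq C(s_0)\delta$. ∎

### 4.2 Upper barrier

Define
$$
\bar u_s=ku_s,\qquad k=(s/\lambda)^{1/c_0},\qquad \sigma(s)=\sup\{t\in[0,T):u(t)\leq\bar u_s\}.
$$
The function $\sigma$ is nondecreasing. Moreover $\sigma(s)<T$. For finite $T$ this holds because $\max\bar u_s<b$, and for infinite $T$ it would follow from Corollary 4.2.

**Proposition 4.3.** *There is an $\eta_0>0$ such that, whenever $\eta\leq\eta_0$, the time $\sigma=\sigma(s)$ satisfies $\sigma\geq2$ and*
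$$
W(t)\leq V_s+C\eta\leq V_*+1\qquad\text{for }t\leq\sigma, \tag{4.5}
$$
$$
\langle u_s-u(\sigma-1),\delta\rangle\leq C\eta. \tag{4.6}
$$
*Furthermore, for every $s_0\in(0,\lambda^*)$,*
$$
\sigma(s)\geq\frac{\log(1/\eta)}{\mu(s_0)}-C(s_0). \tag{4.7}
$$

*Proof.* We take $\eta_0\leq\lambda^*/2$, so that $s\geq\lambda^*/2$ and $1-k\leq C\eta$. By (2.2), the functions
$$
u^{-1-c_0}\Bigl(f(u)-\frac{C_0}{1+c_0}\Bigr)\qquad\text{and}\qquad u^{-c_0}\Bigl(f'(u)-\frac{C_0}{c_0}\Bigr)
$$
are nondecreasing. Since $\lambda k^{c_0}=s$, it follows that
$$
\lambda f(ku)\leq ksf(u)+C\eta,\qquad \lambda f'(ku)\leq sf'(u)+C\eta.
$$
The second inequality gives (4.5) for small $\eta_0$. The first gives $-\Delta\bar u_s\geq\lambda gf(\bar u_s)-C\eta$. The error here is bounded, however large $f(u_s)$ may be.

On $[0,\sigma]$, the function $y=\bar u_s-u$ is nonnegative, and therefore satisfies $y_t-\Delta y\geq-C\eta$. By (A.3),
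$$
y(\sigma)\geq e^{\tau\Delta}y(\sigma-\tau)-C\eta\,\delta\qquad\text{for }0\leq\tau\leq\sigma.
$$
Since $t\mapsto u(t)$ is continuous in $C^1(\overline\Omega)$, the maximality of $\sigma$ excludes any bound $y(\sigma)\geq c'\delta$ with $c'>0$.

If $\sigma<2$, take $\tau=\sigma$. As $y(0)=\bar u_s\geq c\delta$, we obtain $y(\sigma)\geq(c-C\eta)\delta$, which is excluded for small $\eta_0$. Thus $\sigma\geq2$. Taking $\tau=1$ and using (A.1), we get $\langle y(\sigma-1),\delta\rangle\leq C\eta$. This implies (4.6), because $\|u_s-\bar u_s\|\leq C\eta$.

Finally, (4.6) and $u(\sigma)\leq u_s$ show that
$$
\int_{\sigma-1}^{\sigma}\langle v(t),\delta\rangle\,dt\leq C\eta. \tag{4.8}
$$
Together with Corollary 4.2, this gives (4.7). ∎

### 4.3 Proof of Theorem 2.1

The lower bound in (2.3) follows from (4.7) with $s=\lambda^*-\varepsilon$, by letting $\varepsilon\to0$ and then $s_0\to\lambda^*$.

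For the upper bound, we may assume $\mu_*>0$, so that $u^*$ is singular. Put $G(u)=\int_u^b dy/f(y)$. If $b=\infty$, then (2.2) gives $f(u)\geq cu^{1+c_0}$, and thus $G(u)\leq Cu^{-c_0}$. Let $\hat\lambda=\lambda^*+\varepsilon/2$, and let $\hat u$ be the corresponding solution of (2.1). As in [2], define $\Phi$ by
$$
G(\Phi(u))=\frac{\hat\lambda}\lambda\,G(u)+\Bigl(1-\frac{\hat\lambda}\lambda\Bigr)G(0).
$$
Then $\Phi(0)=0$, $\Phi(u)\leq u$ and $\lambda\Phi'f=\hat\lambda f(\Phi)$. The second derivative $\Phi''$ has the sign of $\hat\lambda f'(\Phi)-\lambda f'$, which is negative. Hence $\Phi(u)$ is a supersolution for the parameter $\hat\lambda$, and
$$
\hat u(t)\leq\Phi(u(t))<K\quad\text{for }t<T(\lambda),\qquad\text{where }G(K)=\frac{\varepsilon}{2\lambda}G(0).
$$

As $\varepsilon\to0$, we have $K\to b$ and $A:=f'(K)\to\infty$. Since $f(K+y)\geq f(0)+Ay$,
$$
c\varepsilon\leq G(K)\leq\int_0^{A^{1/c_0}}\frac{dy}{f(0)+Ay}+\frac CA\leq\frac{C\log A}A.
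$$
Therefore $A\leq\varepsilon^{-1-o(1)}$.

Because $u^*$ is singular, we can choose $s$ with $\max u_s=K$. Then $\|V_s\|_\infty\leq CA$. Apply Lemma 4.1 to $\hat u$, at a maximum point of $u_s$. The bracket must be negative for $1\leq t<T(\lambda)$, so that
$$
c\varepsilon\leq\varepsilon^{-(N+2)/4-o(1)}e^{-\mu_*t}
$$
for all these $t$. This proves (2.3).

The last assertion needs proof only if $\mu_*=0$, and there we can follow Lacey's argument [16]. Put $a=\langle u-u_s,\varphi_s\rangle/\langle1,\varphi_s\rangle$. By the identity in (4.3) and Jensen's inequality,
$$
\dot a\geq-\mu(s)a+c(\varepsilon+a^2).
$$
Choosing $s$ with $\mu(s)\leq c\sqrt\varepsilon$ gives $\dot a\geq\frac c2(\varepsilon+a^2)$. Hence $T\leq2\pi/(c\sqrt\varepsilon)$. ∎

### 4.4 Uniform spectral estimates

From here to the end of Section 5, we assume (H). Let $\mathcal W$ be the set of Hölder continuous potentials $W$ on $\overline\Omega$ with $0\leq W\leq V_*+1$. For $W\in\mathcal W$, let $\mu_1(W)<\mu_2(W)$ be the first two Dirichlet eigenvalues of $A_W=-\Delta-W$. They lie in $[-1,C]$. Let $\psi_W>0$ be the normalised principal eigenfunction.

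**Lemma 4.4.** *The following estimates hold uniformly in $W\in\mathcal W$.*

(a) *If $\xi\in H^1_0$ and $Q_W(\xi)\leq K\|\xi\|^2$, then $\|\xi\|\leq C(K)\langle|\xi|,\delta\rangle$.*

(b) *Suppose $y\geq0$ vanishes on $\partial\Omega$, and satisfies $y_t+A_Wy\leq0$ and $\langle y(t),\delta\rangle\leq m$ for $0<t\leq1$. Then $\|y(1)\|\leq Cm$.*

(c) *One has $\psi_W\geq c\delta$, and $|e^{-A_W}\xi|\leq C\|\xi\|\,\psi_W$ for all $\xi\in L^2$.*

(d) *There is a $\gamma>0$ such that $\mu_2(W)-\mu_1(W)\geq\gamma$.*

*Proof.* Since $\delta^{-1/2}$ is integrable, Hölder's inequality gives $\|\xi\|_{L^{1/3}}\leq C\langle|\xi|,\delta\rangle$. Interpolating between $L^{1/3}$ and $L^q$, and using (H), we find $\vartheta\in(0,1)$ such that
$$
\|\xi\|\leq C\bigl(Q_W(\xi)+2\|\xi\|^2\bigr)^{\vartheta/2}\langle|\xi|,\delta\rangle^{1-\vartheta}.
$$
This proves (a). It also shows that $E=\|e^{-2t}y\|^2$ satisfies $\dot E\leq-cE^{1/\vartheta}m^{2-2/\vartheta}$. Integrating gives $E(1)\leq Cm^2$, which is (b).

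By (A.1) and (a),
$$
\psi_W=e^{\mu_1}e^{-A_W}\psi_W\geq c\langle\psi_W,\delta\rangle\delta\geq c\delta.
$$
For $0\leq\chi\in C_c^\infty(\Omega)$ and $t\leq1$, the function $y=e^{-tA_W}\chi$ therefore satisfies
$$
\langle y,\delta\rangle\leq C\langle y,\psi_W\rangle\leq C\langle\chi,\psi_W\rangle.
$$
By (b) and symmetry, $|\langle e^{-A_W}\xi,\chi\rangle|\leq C\|\xi\|\langle\psi_W,\chi\rangle$. As $\chi$ is arbitrary, (c) follows.

Let $\xi=\xi_+-\xi_-$ be a normalised second eigenfunction. By orthogonality, (c) and (a),
$$
\|\xi_\pm\|\geq\langle\xi_\pm,\psi_W\rangle=\tfrac12\langle|\xi|,\psi_W\rangle\geq c.
$$
Since $Q_W(\xi_\pm)=\mu_2\|\xi_\pm\|^2$, part (a) gives $\langle\xi_\pm,\delta\rangle\geq c$. By (A.1),
$$
e^{-\mu_2}=\langle|\xi|,e^{-A_W}|\xi|\rangle-4\langle\xi_+,e^{-A_W}\xi_-\rangle\leq e^{-\mu_1}-c,
$$
which proves (d). ∎

### 4.5 Speed and duration of the crossing

For $0<t<T$, define the speed and the Rayleigh quotient
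$$
P(t)=\|v(t)\|,\qquad R(t)=\frac{Q_{W(t)}(v(t))}{P(t)^2}.
$$
The usual logarithmic convexity computation [1] gives
$$
\dot P=-RP,\qquad \dot R=-\frac{2\|(A_{W(t)}-R)v\|^2+\langle W_tv,v\rangle}{P^2}. \tag{4.9}
$$
Convexity of $f$ makes $W_t\geq0$, so $R$ is nonincreasing. Thus $P(t)\leq P(0)e^{-tR(t)}$. Comparing with Corollary 4.2, we obtain, for every $s_0\in(0,\lambda^*)$,
$$
R(t)\leq\mu(s_0)+\frac{C(s_0)}t. \tag{4.10}
$$

**Proposition 4.5.** *There is a constant $C_1$ such that, for $\eta\leq\eta_0$,*
$$
c\eta\leq P(\sigma(s))\leq C\eta,\qquad \|u_s-u(\sigma(s))\|\leq C\eta, \tag{4.11}
$$
$$
u(t)\geq u_s\qquad\text{whenever }\ \sigma(s)+C_1\leq t<T. \tag{4.12}
$$

*Proof.* Write $\sigma=\sigma(s)$. Test (4.3) with $\varphi_s$ at time $\sigma$, when $z\leq0$. By Lemma 4.4(c), this gives
$$
P(\sigma)\geq\eta f(0)\langle g,\varphi_s\rangle\geq c\eta.
$$

By (4.8), there is a $t\in[\sigma-1,\sigma]$ with $\langle v(t),\delta\rangle\leq C\eta$. Since $t\geq1$, (4.10) gives $R(t)\leq C$. Then (4.5) and Lemma 4.4(a) give $P(t)\leq C\eta$. As $R\geq-1$ up to time $\sigma$, also $P(\sigma)\leq C\eta$.

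The last bound in (4.11) is Lemma 4.4(b), applied to $u_s-u$ on $[\sigma-1,\sigma]$ with potential $V_s$. Its hypotheses follow from (4.3) and (4.6).

By Lemma 4.4(c,d), we have for $\tau\geq1$
$$
e^{-\tau L_s}z(\sigma)\geq-C\eta\,e^{-\mu(s)\tau}\varphi_s,\qquad e^{-\tau L_s}g\geq e^{-\mu(s)\tau}\bigl(\langle g,\varphi_s\rangle-Ce^{-\gamma\tau}\bigr)\varphi_s.
$$
The last parenthesis is at least $c$ once $\tau$ exceeds some constant $\tau_0\geq1$. Inserting these bounds in (4.4) yields
$$
z(\sigma+\tau)\geq\eta\,e^{-\mu(s)\tau}\bigl[c(\tau-\tau_0)-C\bigr]\varphi_s\qquad\text{for }\tau_0\leq\tau<T-\sigma,
$$
which proves (4.12). ∎

## 5 Combining the crossings

We now prove Theorem 2.2. Let $\varepsilon<\eta_0$, and put $\sigma_*=\lim_{s\uparrow\lambda^*}\sigma(s)$. If there were a time $t\in[\sigma_*+C_1,T)$, then (4.12) would give $u^*\leq u(t)$. This is impossible because $u^*$ is singular. Hence
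$$
\sigma_*\leq T\leq\sigma_*+C_1, \tag{5.1}
$$
and it suffices to compute $\sigma_*$.

By (4.7), $\sigma_*\to\infty$ as $\varepsilon\to0$. By (4.5),
$$
W(t)\in\mathcal W\quad\text{and}\quad W(t)\leq V_*+C\varepsilon\qquad\text{for }t<\sigma_*. \tag{5.2}
$$

### 5.1 The case $\mu_*>0$

Write $\mu_1(t)=\mu_1(W(t))$. For small $\varepsilon$ and $t<\sigma_*$, (5.2) gives
$$
\mu_*/2\leq\mu_*-C\varepsilon\leq\mu_1(t)\leq\mu(0).
$$
Set $n(t)=\int_0^t\mu_1(t')\,dt'$.

**Lemma 5.1.** *For small $\varepsilon$, one has $|\log P(t)+n(t)|\leq C$ on $[0,\sigma_*)$.*

*Proof.* By (4.10), there is a $t_0$, independent of $\varepsilon$, such that $R(t_0)\leq\mu_*+\gamma/4$. For small $\varepsilon$, it follows that $\mu_2(W(t))-R(t)\geq\gamma/2$ on $[t_0,\sigma_*)$.

The operator $(A_W-\mu_1)(A_W-\mu_2)$ is nonnegative. This gives Temple's inequality
$$
\|(A_W-R)v\|^2\geq(R-\mu_1)(\mu_2-R)P^2.
$$
By (4.9), $\dot R\leq-\gamma(R-\mu_1)$ on $[t_0,\sigma_*)$. Since $R\geq\mu_1>0$, we deduce that
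$$
0\leq\int_{t_0}^{\sigma_*}(R-\mu_1)\,dt\leq\frac{R(t_0)}\gamma.
$$
On $[0,t_0]$, we have $c\leq P\leq P(0)\leq C$ by Corollary 4.2. The result now follows from $\dot P=-RP$. ∎

Parametrise the branch by $\ell=\log(1/(\lambda-s))\in[\ell_0,L)$, where $\ell_0=\log(1/\eta_0)$ and $L=|\log\varepsilon|$. Write $m(\ell)=\mu(s)$. Lemma 5.1 and (4.11) give a constant $C_2$ such that
$$
|n(\sigma(s))-\ell|\leq C_2,\qquad |n(\sigma_*)-L|\leq C_2.
$$
Let $\tau$ be the inverse function of $n$, and put $K=C_2+\mu(0)C_1$. Fix $y\in(\ell_0+K,L-K)$.

- The parameter $s$ with $\ell=y+K$ satisfies $\tau(y)\leq\sigma(s)$. By (4.5), $\mu_1(\tau(y))\geq m(y+K)-Ce^{-y}$.
- The parameter $s$ with $\ell=y-K$ satisfies $\tau(y)\geq\sigma(s)+C_1$. By (4.12), $\mu_1(\tau(y))\leq m(y-K)$.

Since $\tau'=1/\mu_1(\tau)$, we obtain
$$
\frac1{m(y-K)}\leq\tau'(y)\leq\frac1{m(y+K)}+Ce^{-y}.
$$
Both $\tau'$ and $1/m$ are bounded, so a bounded change in the range of integration costs $O(1)$. Therefore
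$$
\sigma_*=\int_{\ell_0}^L\frac{d\ell}{m(\ell)}+O(1)=I(\lambda)+O(1).
$$
With (5.1), this proves (2.4).

### 5.2 The case $\mu_*=0$

Let $F_*$ be the monotone limit of $gf(u_s)$. Test (4.1) with $|\xi|$. Then apply the Cauchy–Schwarz inequality for the nonnegative form $Q_s$, together with (4.2). Letting $s\uparrow\lambda^*$, we find
$$
\langle F_*,|\xi|\rangle\leq C\bigl(\|\xi\|+Q_*(\xi)^{1/2}\bigr)\qquad\text{for }\xi\in H^1_0. \tag{5.3}
$$

**Lemma 5.2.** *There is a function $\varphi_*\geq c\delta$, with $\|\varphi_*\|=1$ and $\Gamma:=\langle F_*,\varphi_*\rangle\in(0,\infty)$, such that every normalised nonnegative $\xi\in H^1_0$ satisfies*
$$
\|\xi-\varphi_*\|+\langle F_*,|\xi-\varphi_*|\rangle\leq CQ_*(\xi)^{1/2}. \tag{5.4}
$$
*The function $M(s)=\langle u_s,\varphi_*\rangle$ has a positive derivative, and*
$$
\mu(s)M'(s)\to\Gamma\qquad\text{as }s\uparrow\lambda^*. \tag{5.5}
$$

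*Proof.* For such $\xi$, Lemma 4.4(d) gives
$$
Q_s(\xi)\geq\gamma\bigl(1-\langle\xi,\varphi_s\rangle^2\bigr)\geq\tfrac\gamma2\|\xi-\varphi_s\|^2.
$$
Apply this to two such functions $\xi,\xi'$, let $s\uparrow\lambda^*$, and use (5.3). This gives
$$
\|\xi-\xi'\|+\langle F_*,|\xi-\xi'|\rangle\leq C\bigl(Q_*(\xi)^{1/2}+Q_*(\xi')^{1/2}\bigr).
$$
Since $Q_*(\varphi_s)\leq\mu(s)\to0$, the functions $\varphi_s$ converge in $L^2$ and in $L^1(F_*dx)$. Their limit $\varphi_*$ satisfies (5.4), and $\varphi_*\geq c\delta$ by Lemma 4.4(c).

The function $y=\partial_su_s>0$ solves $L_sy=gf(u_s)$. Hence
$$
\mu(s)\langle y,\varphi_s\rangle=\langle gf(u_s),\varphi_s\rangle\to\Gamma,
$$
and in particular $\|y\|\to\infty$. By (5.3),
$$
Q_s(y)=\langle gf(u_s),y\rangle\leq C\bigl(\|y\|+Q_s(y)^{1/2}\bigr).
$$
Thus $Q_*(y)\leq Q_s(y)=o(\|y\|^2)$, and $y/\|y\|\to\varphi_*$ by (5.4). It follows that $M'(s)=(1+o(1))\langle y,\varphi_s\rangle$, which proves (5.5). ∎

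For $t<\sigma_*$, the function $u(t)$ lies below some $u_s$. We can therefore define a $C^1$ function $S(t)\in[0,\lambda^*)$ by
$$
M(S(t))=\langle u(t),\varphi_*\rangle.
$$

**Proposition 5.3.** *As $\varepsilon\to0$ and $t\to\infty$ jointly, subject to $t<\sigma_*$, one has*
$$
\dot S=(1+o(1))\,\mu(S)(\lambda-S).
$$

*Proof.* By Corollary 4.2, for each fixed $s_0$ we eventually have $u(t)\geq u_{s_0}$, and thus $S\geq s_0$. By (4.10) and (5.2), $Q_*(v/P)\leq R+C\varepsilon\to0$. So $v/P\to\varphi_*$ by (5.4).

Put $\eta=\lambda-S$ and $z=u(t)-u_S$. Then
$$
A_{\overline W}z=\eta\,gf(u)-v,\qquad \overline W=Sg\int_0^1f'(u_S+rz)\,dr. \tag{5.6}
$$
For each $s_0$, eventually $V_{s_0}\leq\overline W\leq V_*$. Hence $\psi=\psi_{\overline W}$ satisfies
$$
0\leq Q_*(\psi)\leq\mu_1(\overline W)\to0.
$$
By (5.4), $\psi\to\varphi_*$ in $L^2$ and in $L^1(F_*dx)$. Since $gf(u_{s_0})\leq gf(u)\leq F_*$, monotone convergence then gives $\langle gf(u),\psi\rangle\to\Gamma$.

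By the definition of $S$, the function $z$ is orthogonal to $\varphi_*$. Therefore $|\langle z,\psi\rangle|\leq o(1)\|z\|$, and Lemma 4.4(d) gives $Q_{\overline W}(z)\geq\frac\gamma2\|z\|^2$. Testing (5.6) with $z$ and using (5.3), we get
$$
Q_{\overline W}(z)\leq C(\eta+P)\,Q_{\overline W}(z)^{1/2}.
$$
Thus $\|z\|\leq C(\eta+P)$.

Testing (5.6) with $\psi$ now gives
$$
(1+o(1))P=\langle v,\psi\rangle=\eta\langle gf(u),\psi\rangle-\mu_1(\overline W)\langle z,\psi\rangle=\Gamma\eta+o(\eta+P).
$$
Hence $M'(S)\dot S=\langle v,\varphi_*\rangle=(\Gamma+o(1))\eta$, and we conclude by (5.5). ∎

Let
$$
I_\lambda(s)=\int_0^s\frac{ds'}{(\lambda-s')\mu(s')},
$$
and fix $h\in(0,1)$. By Proposition 5.3, there is a $t_0$ such that, for small $\varepsilon$, the derivative of $I_\lambda(S(t))$ lies in $[1-h,1+h]$ on $[t_0,\sigma_*)$.

By (4.7), there is a fixed $s_1<\lambda^*$ with $\sigma(s_1)>t_0$ for all small $\varepsilon$. Thus $S(t_0)\leq s_1$, and $I_\lambda(S(t_0))$ stays bounded as $\varepsilon\to0$.

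At the time $\sigma(s)$, we have $S\leq s$, and $M(s)-M(S)\leq C(\lambda-s)$ by (4.11). Since (5.5) implies $1/\mu\leq CM'$ on $[0,\lambda^*)$,
$$
0\leq I_\lambda(s)-I_\lambda(S)\leq C\,\frac{M(s)-M(S)}{\lambda-s}\leq C.
$$
Letting $s\uparrow\lambda^*$, we obtain
$$
(1-h)\sigma_*-C(h)\leq I(\lambda)\leq(1+h)\sigma_*+C(h).
$$
Since $h$ is arbitrary and $\sigma_*\to\infty$, Theorem 2.2 follows from (5.1). ∎

## 6 Analysis of the function $I$

In this section, $\Omega$ is the unit ball, $N\geq3$ and $r=|x|$. We use the following weighted form of the criterion of Brezis and Vázquez [3].

**Lemma 6.1.** *Let $f(u)=e^u$ and $V=\beta/r^2+\chi(r)$, where $\beta\geq2(N-2)$ and $0\leq\chi\in C_c^\infty((\frac12,1))$. Assume $Q_V\geq0$. Put $u^\sharp=(-\Delta)^{-1}V\in H^1_0$ and $g=Ve^{-u^\sharp}$. Then $\lambda^*=1$, $u^*=u^\sharp$ and $V_*=V$.*

*Proof.* For $r\leq\frac12$, the weight $g$ is a multiple of $r^\alpha$, with $\alpha=\beta/(N-2)-2\geq0$. It is therefore admissible.

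For $s<1$, the function $-\log(1-s+se^{-u^\sharp})\leq u^\sharp$ is a bounded weak supersolution. Hence $\lambda^*\geq1$ and $u_s\leq u^\sharp$. The function $z=u^\sharp-\lim_{s\uparrow1}u_s\geq0$ belongs to $H^1_0$ and solves $-\Delta z=V(1-e^{-z})$. Thus
$$
0\leq Q_V(z)=\int Vz\,(1-e^{-z}-z),
$$
which forces $z=0$. Since $u^\sharp$ is unbounded, $\lambda^*=1$. ∎

### 6.1 Proof of Proposition 2.3

Let $U$ be the radial solution of $\Delta U+r^\alpha f(U)=0$ with $U(0)=0$, and put $\Theta(r)=r^{2+\alpha}f'(U(r))$. Both equations are scale invariant, so each $u_s$ is an affine image of a dilate of $U$. This gives
$$
V_s(r)=\frac{\Theta(\rho r)}{r^2},\qquad \rho^{2+\alpha}=\frac{sf'(u_s(0))}{f'(0)}. \tag{6.1}
$$
Here $\rho$ increases from $0$ to $\infty$ along the branch. Setting $r=1$ shows that $\Theta$ increases to $\beta$, and that $D=\beta-\Theta$ satisfies
$$
D(\rho)=f'(0)(\lambda^*-s). \tag{6.2}
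$$

Let $a=2+\alpha$. Take $m=0$ for the Gelfand equation and $m=\frac13$ for MEMS. Then $Y(\tau)=\log\Theta(e^\tau)$ solves
$$
Y''+(N-2)(Y'-a)-m(Y'-a)^2+\frac{e^Y}{1-m}=0.
$$
Since $0\leq Y'\leq a$, the function $Y''$ is bounded, and so $(Y,Y')\to(\log\beta,0)$. This equilibrium is a sink, with eigenvalues $-\kappa\pm\nu$. A nonconstant solution tending to it is asymptotic to a nonzero solution of the linearised equation [12, Chapter X]. Consequently, as $r\to\infty$,
$$
D(r)\asymp\begin{cases}r^{-\kappa+\nu}\ \text{ or }\ r^{-\kappa-\nu}&\text{if }\nu>0,\\ r^{-\kappa}\log r\ \text{ or }\ r^{-\kappa}&\text{if }\nu=0.\end{cases} \tag{6.3}
$$

The function $y=r^{(N-2)/2}\varphi_s$ solves
$$
-y''-\frac{y'}r+\frac{\nu^2+D(\rho r)}{r^2}\,y=\mu(s)y,\qquad y(1)=0. \tag{6.4}
$$
Since $D>0$, we have $\mu(s)\geq j^2$. So (2.4) applies, and as $1/\mu$ is bounded, it gives
$$
T(\lambda)=\int_0^{\lambda^*-\varepsilon}\frac{ds}{(\lambda^*-s)\mu(s)}+O(1). \tag{6.5}
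$$

*The case $\nu>0$.* Use $J_\nu(jr)$ as a trial function in (6.4). By (6.2) and (6.3),
$$
0\leq\mu(s)-j^2\leq C\int_0^1D(\rho r)\,r^{2\nu-1}dr\leq C(\lambda^*-s)^{c}.
$$
Inserting this in (6.5) proves the claim.

*The case $\nu=0$.* Let $\omega>0$ be a solution of $\omega''=D(e^\tau)\omega$ that decays as $\tau\to-\infty$. It is increasing and convex. By (6.3), $\omega'$ has a finite limit at $+\infty$, which we normalise to be $1$. Then
$$
0<\omega'\leq1,\qquad \omega(\tau)=\tau+O(1)\ \text{ as }\tau\to\infty,\qquad \int_{\mathbb R}D(e^\tau)\omega(\tau)\,d\tau=1.
$$

Put $\Lambda=\log\rho$ and $\mu=\mu(s)$. After renormalising $y$, we can write $y(r)=\omega(\Lambda+\log r)w(r)$ with $w(0)=1$. With $p(r)=r\,\omega(\Lambda+\log r)^2$, equation (6.4) becomes
$$
w'(r)=-\mu\int_0^r\frac{p(r')}{p(r)}\,w(r')\,dr'.
$$
In particular, $0\leq w\leq1$ and $w=1+O(r^2)$.

The function $J_0(\sqrt\mu\,r)$ solves the same equation with the kernel $r'/r$. Both kernels lie in $[0,1]$, and for $r\geq\rho^{-1/2}$ their difference satisfies
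$$
0\leq\frac{r'}r-\frac{p(r')}{p(r)}\leq\frac{r'}r\,\frac{2\log(r/r')}{\omega(\Lambda/2)}\leq\frac C\Lambda.
$$
Gronwall's inequality gives $w=J_0(\sqrt\mu\,r)+O(1/\Lambda)$, uniformly on $[0,1]$. Since $w\geq0$ and $\mu\geq j^2$, it follows that $\sqrt\mu=j+O(1/\Lambda)$. Hence $w=J_0(jr)+O(1/\Lambda)$.

Green's identity for (6.4) reads
$$
(\mu-j^2)\int_0^1y\,J_0(jr)\,r\,dr=\int_0^1D(\rho r)\,y\,J_0(jr)\,\frac{dr}r.
$$
The integral on the left equals $\frac12\Lambda J_1(j)^2+O(1)$, because $|\omega(\Lambda+\log r)-\Lambda|\leq C+|\log r|$. The right-hand side equals $1+O(\rho^{-c})$, because $wJ_0(jr)=1+O(r^2)$. Thus
$$
\mu(s)=j^2+\frac2{J_1(j)^2\Lambda}+O(\Lambda^{-2}).
$$

By (6.2) and (6.3), the variable $\ell=\log(1/(\lambda^*-s))$ equals $\kappa\Lambda+O(\log\Lambda)$. Therefore
$$
\frac1{\mu(s)}=\frac1{j^2}-\frac{2\kappa}{j^4J_1(j)^2\,\ell}+O\Bigl(\frac{\log\ell}{\ell^2}\Bigr).
$$
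Integrating over $\ell\leq|\log\varepsilon|$ in (6.5) completes the proof. ∎

### 6.2 Proof of Proposition 2.4

Choose $\zeta\in(3,\frac92)$ with $\zeta/(9-\zeta)=1-\theta$, and put $\beta=\zeta(9-\zeta)\in(18,\frac{81}4)$. The operator $-\Delta-\beta/r^2$ has a positive principal eigenvalue. By scaling a bump function, we can choose $\chi$ in Lemma 6.1 so that the principal eigenvalue of $-\Delta-V$ is zero.

For the resulting weight $g$, the extremal solution is singular, $\lambda^*=1$, $\mu_*=0$, and (H) holds. By (5.4), $\varphi_*$ is the principal eigenfunction of $-\Delta-V$. For $r\leq\frac12$, it is a multiple of $r^{-\zeta}$.

The function $w=u^*-u_s-\log s$ is positive and radially decreasing. It solves $-\Delta w=V(1-e^{-w})$. Hence
$$
r^{10}(\varphi_*w'-w\varphi_*')=\int_0^rV\varphi_*\,(w-1+e^{-w})\,t^{10}\,dt>0. \tag{6.6}
$$
For $r\leq\frac12$, the scaling argument behind (6.1) gives $w(r)=w_1(\rho r)$. Here $w_1=\log(\beta/\Theta)$, and $\rho\to\infty$ as $s\to1$. Since $\kappa-\nu=\zeta$, (6.3) gives $w_1=O(r^{-\zeta})$. By (6.6), $r^\zeta w_1$ is increasing. Thus $w_1\asymp r^{-\zeta}$ for $r\geq1$, and $w=O(\rho^{-\zeta})$ on $[\frac12,1]$.

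Evaluate (6.6) at $r=1$, where $w=-\log s$. As $\zeta>3$, we obtain
$$
1-s\asymp\rho^{\zeta-9}+\rho^{-2\zeta}\int_{1/\rho}^{1}r^{8-3\zeta}\,dr\asymp\rho^{\zeta-9}.
$$
As $\zeta<\frac92$, this is negligible compared with $\langle w,\varphi_*\rangle\asymp\rho^{-\zeta}$. Therefore
$$
M(1^-)-M(s)\asymp\rho^{-\zeta}\asymp(1-s)^{1-\theta}.
$$
Theorem 2.2, (5.5) and an integration by parts finally give
$$
T(\lambda)\asymp\int_0^1\frac{M'(s)}{\lambda-s}\,ds\asymp1+\int_0^1\frac{(1-s)^{1-\theta}}{(\varepsilon+1-s)^2}\,ds\asymp\varepsilon^{-\theta}.\qquad∎
$$

## A The heat semigroup

We recall three standard properties of the Dirichlet Laplacian in a smooth bounded domain [6, 18]. For $\xi\geq0$ and any bounded potential $W\geq0$,
$$
e^{\Delta+W}\xi\geq e^{\Delta}\xi\geq c\,\langle\xi,\delta\rangle\,\delta. \tag{A.1}
$$
For $\xi\in L^2$ and $0<\tau\leq1$,
$$
|e^{\tau\Delta}\xi|\leq C\tau^{-(N+2)/4}\|\xi\|\,\delta. \tag{A.2}
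$$
Finally, Hopf's lemma and boundary regularity give
$$
(-\Delta)^{-1}g\geq c\delta,\qquad(-\Delta)^{-1}1\leq C\delta,\qquad e^{\tau\Delta}\delta\geq c\delta\quad\text{for }0\leq\tau\leq2. \tag{A.3}
$$
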